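# Weak Nonlinearity Is Relevant in the Two-dimensional Burridge-Knopoff Model of Earthquakes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the two-dimensional spring-block model with vectorial forces and periodic boundaries, keeping the geometric nonlinearity of the springs exactly or to any order from the second on. Simulations have suggested that these two ingredients do not alter the behavior of the linear scalar model. We prove that together they do, however weak the nonlinearity. On an $L\times L$ lattice, an open set of states that gives only one-block slips in the linear model gives an unending sequence of earthquakes of mean size $L^2-O(L\log^2L)$. All but an exponentially small fraction of the one-block states give multi-block earthquakes forever. The cause is a long-ranged transverse stress, generated at second order by the sequence in which the blocks slip.

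&nbsp;

Burridge and Knopoff [1] represented a fault by blocks that are joined by springs and dragged over a rough surface. Olami, Feder and Christensen (OFC) [2] reduced a quasi-static two-dimensional version to a map for one force per block. Leung, Müller and Andersen (LMA) [3] restored the second force component and the geometric nonlinearity of the springs. From simulations to second order, with free, open and periodic boundaries, they concluded that both are irrelevant.

With periodic boundaries the OFC model has a continuum of neutrally stable states in which blocks slip one at a time [4,5]. Phase locking has been proved for a class of related linear models [6]. Large events have been produced by modifying the model: by raising the threshold of one site [7], by making the drive nonlinear [8], or by increasing the spring constants in time [9]. We show that the nonlinearity already present in the homogeneous model of LMA is enough. For periodic boundaries, their conclusion thus fails at second order and at every higher order. The results hold for all spring constants and all internal strains between 0 and 1.

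*Model.* — Blocks $q=(i,j)$ form a periodic $L\times L$ lattice with spacings $a_1$ (horizontal, $x$) and $a_2$ (vertical, $y$). Neighbors are joined by springs with constants $K_1,K_2$ and natural lengths $l_1,l_2$. The internal strains $S_m=1-l_m/a_m$ lie in $(0,1)$. A spring along the lattice vector $\vec a$, whose ends have relative displacement $\vec w$, exerts the force
$$K(\vec a+\vec w)\left(1-\frac{l}{|\vec a+\vec w|}\right).$$
A driving plate at position $t$ adds a force $K_L(t-x_q)$ along $x$, with $K_L>0$. The displacements $(x_q,y_q)$ are measured relative to the rough surface, and $t$ serves as time.

The plate advances until some $|\vec F_q|$ reaches $F_{th}$. At fixed $t$, blocks with $|\vec F_q|\ge F_{th}$ then slip in any order, each to the nearby point where its force vanishes. A slip is *triggered* if a neighbor has already slipped at the same $t$, and the latest such slip is its trigger. Otherwise it is an *epicenter*. An earthquake consists of an epicenter and all its descendants, and its size $s$ is the number of these slips. Events that merely coincide in time are not merged.

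Put $k=K_L+2K_1+2K_2S_2$. We measure forces in units of $F_{th}$ and lengths in units of $F_{th}/k$. The strength of the nonlinearity is
$$\varepsilon=F_{th}/(ka_2).$$
For a neighbor $p$ of $q$ write $u=x_p-x_q$ and $v=y_p-y_q$, and let $\sigma=\pm1$ indicate the side of $q$ on which $p$ lies. Expanding the spring force gives
$$F^x_q=\Phi_q+N_q,\qquad \Phi_q=\gamma(t-x_q)-(\Lambda x)_q,\qquad F^y_q=-(Ay)_q+\varepsilon f_q,\tag{1}$$
$$\begin{aligned}N_q&=2b\varepsilon\sum_{\rm vert}\sigma uv+b'\varepsilon\sum_{\rm hor}\sigma v^2+O(\varepsilon^2),\\ f_q&=b\sum_{\rm vert}\sigma u^2+2b'\sum_{\rm hor}\sigma uv+O(\varepsilon).\end{aligned}\tag{2}$$
Here $(\Lambda x)_q=\sum_p\alpha_{qp}(x_q-x_p)$ and $(Ay)_q=\sum_p\beta_{qp}(y_q-y_p)$. On horizontal and vertical bonds, respectively, the weights are
$$\alpha=K_1/k,\ \ K_2S_2/k;\qquad \beta_1=K_1S_1/k,\ \ \beta_2=K_2/k.$$
The other constants are $\gamma=K_L/k=1-\sum_p\alpha_{qp}$, $b=K_2l_2/(2ka_2)$ and $b'=K_1l_1a_2/(2ka_1^2)$.

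The remainders in Eq. (2) obey their bounds, together with their derivatives, for bounded $u,v$. We use nothing else about them. The results therefore cover the exact forces and every truncation of order two or more, including the one simulated in Ref. [3].

Below, $c$ and $C$ denote positive constants that depend only on the dimensionless spring parameters and the order of truncation. The same is true of the constants in $O(\cdot)$. The norm $\|\cdot\|$ is the Euclidean norm on the lattice.

*Linear version.* — Dropping $N$ and $f$ and setting $y=0$ gives the anisotropic OFC model. Choose distinct numbers $\tau_q\in(0,1)$, and write $p\to q$ if $p$ and $q$ are neighbors with $\tau_p<\tau_q$. Since $\gamma+\Lambda$ is invertible, we can fix $x$ at $t=0$ by
$$\Phi_q=1-\gamma\tau_q-\sum_{p\to q}\alpha_{qp}.\tag{3}$$
Block $q$ receives the force $\alpha_{qp}$ from each $p\to q$, and then reaches threshold by loading alone at $t=\tau_q$. It slips by 1, and the pattern repeats with period 1. Every earthquake has size one.

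We call these the *quiet states*; they are the periodic states of Refs. [4,5]. They form an open set of configurations $x$, and independent uniform $\tau_q$ give the normalized Lebesgue measure on this set.

*Nonlinear version.* — From now on $L\ge L_0$ and $0<\varepsilon\le cL^{-6}$, for suitable constants $L_0$ and $c$. We start the nonlinear model from Eq. (3), with arbitrary $|y_q|\le\varepsilon$.

For the first theorem let $L$ be even and $0\le i\le L-1$, and let $|j|$ be the periodic distance from row 0. Suppose that

1. in each row, $\tau$ increases with $i$;
2. in each column $i\le L-2$, $\tau$ decreases with $|j|$;
3. in column $L-1$, $\tau$ increases with $|j|$.

These conditions define an open set. To see that it is nonempty, order the first $L-1$ columns by $i-|j|$ and then append the last column.

**Theorem 1.** *Under conditions 1–3, let $s_n$ be the size of the earthquake that contains the $n$th slip of the block $(0,L/2)$. Average over any $M\ge\varepsilon^{-2}$ consecutive values of $n$ beyond $n_0=CL^2\log(1/\varepsilon)$. Then*
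$$\overline{s_n}\ \ge\ L^2-CL\log^2L.$$
*The mean interval between slips of any block is*
$$1+\varepsilon^2\left[\frac{\nu L}{4}+O(\log L)\right],\qquad \nu=\frac{K_2(1-S_2)^2}{k}.$$

**Theorem 2.** *Let the $\tau_q$ be independent and uniform. With probability at least $1-e^{-cL^2}$,*
$$\liminf_{t\to\infty}\ \frac{\sum(s-1)^3}{\sum s}\ \ge\ c>0,$$
*where the sums run over the earthquakes up to time $t$.*

In the linear model this ratio is zero. The lower bound does not depend on $L$ or $\varepsilon$, so the ratio jumps at $\varepsilon=0$.

The mechanism is the following. A block that slips ahead of a vertical neighbor is pulled toward it by the term $bu^2$ in Eq. (2). This is a lattice form of the Poynting effect [10]. The order of slips is conserved, so these pulls act as a permanent body force. No loading spring screens this force, and it builds up a transverse stress that can grow like $L$. Compressed regions are softer in shear, slip farther, and pace the rest. That slow sites entrain faster ones is the idea of Refs. [5,7], where a boundary or an impurity supplies them. Here the dynamics creates them.

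*Order of slips.* — Denote the $n$th slip of $q$ by $q^n$. It occurs at time $T_q^n$ and ends at $(x_q^n,y_q^n)$. Put
$$d^n=x^n-x^{n-1},\qquad z^n=y^n-y^{n-1},\qquad I^n=T^n-T^{n-1},$$
where $x^0,y^0$ are the initial positions and $T^0=\tau-1$. Let $f_q^n$ be the value of $f_q$ just after $q^n$. Define
$$B=\sum_p\beta_{qp},\qquad (Wz)_q=\sum_{p:\,q\to p}\beta_{qp}z_p.$$
Suppose that, whenever $p\to q$, the slips alternate as $p^1,q^1,p^2,q^2,\dots$. Then the condition $F^y_q=0$ after $q^n$ reads
$$Ay^n+Wz^n=g^n,\qquad g^n=\varepsilon f^n.\tag{4}$$
This is a Gauss-Seidel iteration. It is triangular because the arrows have no cycles. We need a version of its classical energy estimate.

**Lemma 1.** *If Eq. (4) holds with any sources satisfying $\|g^n\|\le g$, then $E^n=\langle y^n,Ay^n\rangle$ obeys*
$$E^n\le e^{-cn/L^2}E^0+CL^2g^2,\qquad \|z^n\|^2\le C(E^{n-1}+g^2).$$

*Proof.* Take the inner product of Eq. (4) with $2z^n$. Since $W+W^T=B-A$,
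$$E^n-E^{n-1}+B\|z^n\|^2=2\langle z^n,g^n\rangle\le\tfrac B2\|z^n\|^2+\tfrac2Bg^2.$$
This gives the second bound. Let $\lambda\ge c/L^2$ be the smallest nonzero eigenvalue of $A$. As $\|W\|\le B$, we have $\lambda E^n\le\|Ay^n\|^2\le2B^2\|z^n\|^2+2g^2$. Hence $(1+\lambda/4B)E^n\le E^{n-1}+Cg^2$, and iteration gives the first bound. ∎

The next proof counts the force received between two slips and examines the block that has waited longest, in the spirit of Ref. [6].

**Lemma 2.** *Earthquakes are finite and every block slips infinitely often. Neighbors alternate as above, so Eq. (4) holds. Moreover:*

- *$d_q^n$ and $I_q^n$ equal $1+O(\varepsilon^2L^4)$, and $\|z^n\|\le C\varepsilon L^2$;*
- *at all times $|x_q-t|\le C$ and $|f_q|\le C$, and $|v|\le C\varepsilon L^2$ on every bond.*

*Proof.* Give each block a fictitious slip of length 1 at time $\tau_q-1$ that leaves $\Phi_q=0$. By Eq. (3) and the linearity of $\Phi$, at every moment
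$$\Phi_q=\Phi_q^++\gamma\,{\rm age}_q+{\sum}'\alpha_{qp}d_p.\tag{5}$$
Here $\Phi_q^+$ is the value just after the last slip of $q$, and ${\rm age}_q$ is the time since then. The sum runs over the slips of its neighbors since then.

Call a configuration *regular* if all $|\Phi_q|\le2$ and all $|v|\le C_1\varepsilon L^2$. Evaluating $\Phi$ at the extrema of $x$ then gives $|x_q-t|\le2/\gamma$. As a function of a block's own position, its force is an $O(\varepsilon)$ smooth perturbation of an invertible affine map. It therefore has a unique zero within a fixed distance, and the slip is well defined, with $|d|\le3$ and $z=O(C_1\varepsilon L^2)$. Both before and after the slip,
$$|N_q|\le\eta,\qquad (F_q^y)^2\le\eta,\qquad |f_q|\le C_0,\qquad\text{where }\eta=C_2\varepsilon^2L^4.$$
The constant $C_2$ depends on $C_1$. The constant $C_0$ does not, because $|v|\le1$ for small $\varepsilon$.

We argue by induction over the slips. Suppose that so far the configurations have been regular, neighbors have alternated, $|\Phi^+|\le\eta$, and
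$$1-3\eta\le d\le d_*\equiv1+7\eta/\gamma.$$
Between its own slips, $\Phi_q$ only increases. Loading stops before any $\Phi_q$ exceeds $1+\eta$, so it preserves regularity.

At the end of loading, consider the block whose last slip came first. All its neighbors have slipped since, so Eq. (5) gives
$$-\eta+\gamma\,{\rm age}+(1-\gamma)(1-3\eta)\le1+\eta.$$
Hence $\gamma\,{\rm age}_q\le\gamma+5\eta$ for every block. This also holds at $t=0$, and ages do not grow during an earthquake. By alternation each neighbor occurs at most once in Eq. (5), so
$$\Phi_q\le\gamma+6\eta+d_*{\sum}'\alpha_{qp}\le d_*-\eta.\tag{6}$$

A block at threshold has $F^x_q\ge1-\eta$, and therefore $\Phi_q\ge1-2\eta$. For small $\eta$, Eq. (6) excludes this if any neighbor is missing from the sum. Thus the next slip preserves alternation. It leaves $|\Phi^+_q|\le\eta$, and its length $\Phi_q-\Phi_q^+$ lies in $[1-3\eta,d_*]$. Equation (5) also gives $I\ge1-C\eta$, and Eq. (6) keeps all $|\Phi|\le2$.

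It remains to bound $v$. Set $f=0$ in Eq. (4) for the slips that have not yet occurred. By triangularity this does not affect the values already reached. Lemma 1, with $g=C_0\varepsilon L$ and $E^0\le C\varepsilon^2L^2$, bounds $\|z^n\|$ and all neighbor differences of $y^n$ by $C\varepsilon L^2$. This $C$ is independent of $C_1$. The slip counts of neighbors differ by at most one, so choosing $C_1$ large closes the induction. The two bounds on $I$ give the first assertion. ∎

In particular, no block slips twice in one earthquake. Also, two neighbors are never at threshold together, as LMA assumed. Each slip turns a source of the current orientation of the lattice into a sink, a move familiar in combinatorics [11].

*Transverse stress.* — Let $\nabla_1,\nabla_2$ be the forward differences, and put $(Dy)_{i,j}=y_{i,j+1}-y_{i,j-1}$. We write ${\rm div}\,G$ for any expression $\nabla_1G_1+\nabla_2G_2$ with $|G_1|,|G_2|\le C$. Put $\omega_{i,j}=1$ if $(i,j)\to(i,j+1)$, and $\omega_{i,j}=-1$ otherwise.

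The estimates below hold for $n\ge n_0$. Slip indices within an earthquake differ by less than $L^2$. By enlarging the constant in $n_0$, we may therefore apply them to all slips that enter the arguments.

**Lemma 3.** *For $n\ge n_0$, we have $|z^n_q|\le C\varepsilon$ and*
$$\varepsilon^{-1}Ay^n=b\,\omega-2b\nabla_2x^n+{\rm div}\,G^n+{\rm const}+r^n,\qquad\|r^n\|\le C/L.\tag{7}$$

*Proof.* By Lemma 2, the values of $u$ after $q^n$ and after $q^{n-1}$ differ by $O(\varepsilon^2L^4)$. Hence $|f_q^n-f_q^{n-1}|\le C\varepsilon L^2$. Differencing Eq. (4) in $n$ shows that $z^n$ solves the same recursion, with sources of norm at most $C\varepsilon^2L^3$. Lemma 1 gives $\langle z^n,Az^n\rangle\le C\varepsilon^4L^8$ for $n\ge n_0$. If $\langle z\rangle$ is the spatial mean, then
$$\|z^n-\langle z\rangle\|\le C\varepsilon^2L^5\le C\varepsilon/L.$$
Now sum Eq. (4) over the lattice. Since $\sum_q(W1)_q=BL^2/2$, we find $|\langle z\rangle|\le C\varepsilon$, which proves the first claim. Each bond points away from exactly one of its ends, so $W1=B/2+{\rm div}\,G$. Therefore $\varepsilon^{-1}Wz^n$ contributes only to the last three terms of Eq. (7).

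To evaluate $f^n$, put $m=\omega/2-\nabla_2x^n$, which is bounded. Just after the $n$th slip of $(i,j)$, a neighbor has position $x^n$ if it precedes $(i,j)$, and $x^n-1+O(\varepsilon^2L^4)$ otherwise. Up to this error,
$$x_{i,j}-x_{i,j+1}=m_{i,j}+\tfrac12,\qquad x_{i,j}-x_{i,j-1}=\tfrac12-m_{i,j-1}.$$
By Eq. (2),
$$f^n_{i,j}=2b\,m_{i,j}+b\left[(m^2-m)_{i,j}-(m^2-m)_{i,j-1}\right]+O(\varepsilon L^2).$$
The bracket is a divergence, and the error has norm at most $C\varepsilon L^3\le C/L$. Substitution into Eq. (4) gives Eq. (7). ∎

Define the scaled transverse compression $h$ and a companion field $H$ by
$$h^n=-2b\,\varepsilon^{-1}Dy^n,\qquad H^n=h^n+\gamma^{-1}\Lambda h^n.$$
Lemma 3 gives $|h^n-h^{n-1}|\le C$ and $|H^n-H^{n-1}|\le C$.

**Lemma 4.** *For $n\ge n_0$,*
$$d_q^n\ge1+\varepsilon^2(h_q^n-C),\qquad I_q^n\le1+\varepsilon^2(H_e+C).\tag{8}$$
*Here $H_e$ is the value of $H$, at the block and slip index of the epicenter, for the earthquake containing $q^n$.*

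*Proof.* Just before $q^n$, we have $F^y_q=Bz^n_q+O(\varepsilon)=O(\varepsilon)$. So $F_q^x\ge1-C\varepsilon^2$ at that moment, and $F^x_q\le1$ if the slip is an epicenter. The slip replaces $(u,v)$ by $(u-d,v-z)$ on each bond. Equations (1) and (2) give
$$d=F^x_q+N^{\rm after}_q-N^{\rm before}_q=F^x_q-2b\varepsilon d\sum_{\rm vert}\sigma v+O(\varepsilon^2)=F_q^x+\varepsilon^2h_q^n+O(\varepsilon^2).$$
We used $\sum_{\rm vert}\sigma v=(Dy^n)_q+O(\varepsilon)$. We also used that $\varepsilon v^2$ and $\varepsilon(d-1)v$ are $O(\varepsilon^2)$ by Lemma 2. This proves the first inequality. It also shows that $d\le1+\varepsilon^2(h^n_q+C)$ at an epicenter.

Between the ends of two successive slips of $q$, each $u$ changes by $O(\varepsilon^2L^4)$ and each $v$ by $O(\varepsilon)$. Hence $\Phi_q^+=-N_q^{\rm after}$ changes by $O(\varepsilon^2)$, and Eq. (5) gives
$$\gamma I_q^n=d_q^n-\sum_p\alpha_{qp}d_p+O(\varepsilon^2).$$
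At an epicenter, insert the upper bound for $d_q^n$ and the lower bounds for the $d_p$. The result is $I\le1+\varepsilon^2(H_e+C)$.

Finally, suppose $q^n$ is triggered by a slip of $p$. The two slips are simultaneous, and by alternation the preceding slip of $p$ came before $q^{n-1}$. So $I_q^n$ is at most the corresponding interval of $p$. Following triggers back to the epicenter completes the proof. ∎

*System-wide earthquakes.* — We now prove Theorem 1. Put $o=(0,L/2)$ and $o'=(L-1,L/2)$. Every block lies on a directed path from $o$ to $o'$. These two blocks are also neighbors across the periodic boundary, with $o\to o'$. Thus $o^n$ is the first of all $n$th slips, $o'^n$ is the last, and $o'^n$ precedes $o^{n+1}$. It follows that
$$0\le T_q^n-T_o^n\le2,\qquad |x_q^n-T_o^n|\le C\quad\text{for all }q.\tag{9}$$
In particular, $\nabla_2x^n$ is of the form ${\rm div}\,G$.

Let $\omega_0(j)=|j|-|j+1|$. Then $\omega=\omega_0(1-2\cdot\mathbf 1_{i=L-1})$. The function $\mathbf 1_{i=L-1}-1/L$ is $\nabla_1$ of a bounded function, and $\omega_0/L$ is $\nabla_2$ of one. So Eq. (7) becomes
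$$\varepsilon^{-1}Ay^n=b\,\omega_0+{\rm div}\,G+r,\qquad\|r\|\le C/L,$$
where the constant has been absorbed by giving $r$ zero mean. We solve $A\psi=(\text{source})$ for each of the three sources in turn.

For the source $b\omega_0$, the solution satisfies $\beta_2[\psi(j)-\psi(j-1)]=b(|j|-L/4)$. Since $\nu=4b^2/\beta_2$, this gives $-2bD\psi=\nu(L/4-|j|)+O(1)$.

For the source $r$, the spectral gap gives $\|D\psi\|\le CL\|r\|\le C$.

For the source ${\rm div}\,G$, write
$$D\psi=\int_0^\infty e^{-\theta A}\,D\,{\rm div}\,G\ d\theta.$$
The kernel of $e^{-\theta A}$ is the convolution of four Poisson laws, one for each lattice direction, with means $\beta_1\theta$ or $\beta_2\theta$. If $P$ is Poisson with mean $\rho$, the first difference of its law has $\ell^1$ norm $\mathbb E|P-\rho|/\rho\le\rho^{-1/2}$. Wrapping onto the torus does not increase this norm. Place the two differences in $D\,{\rm div}$ on two different Poisson factors. The integrand is then at most $C\min(1,1/\theta)$ at each site. It is also at most $CLe^{-\lambda\theta}$, by the spectral gap. Splitting the integral at $\theta=3\lambda^{-1}\log L$ gives $|D\psi|\le C\log L$.

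Adding the three contributions, we find
$$h_q^n,\ H_q^n=\nu(L/4-|j|)+O(\log L)\quad\text{for all }q\text{ and }n\ge n_0.\tag{10}$$

By Eq. (9), the sum of $I_q^n$ over a window of $M$ slips differs by $O(1)$ from the sum of $d^n$ for a block in row 0. Equations (8) and (10) therefore give, for every $q$,
$$\overline{I_q}\ge1+\varepsilon^2(\nu L/4-C\log L)-C/M.\tag{11}$$
They also give $I_q^n\le1+\varepsilon^2(\nu L/4+C\log L)$ for each $n$. This proves the statement about the mean interval.

Now let $q=(i,j)$ with $i\le L-2$. A block other than $o$ has an incoming arrow, and all $n$th slips follow all $(n-1)$th slips. So the trigger of its $n$th slip, if there is one, is an $n$th slip along an incoming arrow. The chain of triggers of $q^n$ therefore runs backward along arrows until it reaches $o^n$ or stops at an epicenter. Along this chain $|j|$ never decreases.

If $q^n$ is not in the earthquake of $o^n$, its epicenter thus lies at least $|j|$ rows from row 0, and
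$$I_q^n\le1+\varepsilon^2(\nu L/4-\nu|j|+C\log L).$$
Let $\phi_q$ be the fraction of the window for which this happens. Comparison with Eq. (11) yields
$$\nu|j|\,\phi_q\le C\log L+\frac{C}{M\varepsilon^2}\le C\log L.$$
Row 0 and the last column contain fewer than $2L$ blocks. Summing over all other blocks,
$$L^2-\overline{s_n}\le2L+CL\log L\sum_{j=1}^{L/2}\frac1j\le CL\log^2L.\qquad∎$$

*Typical states.* — To prove Theorem 2 we show that a local version of this arrangement, which occurs all over a random state, can never be erased.

Fix an integer $R\ge8$. Until its value is chosen, the constants do not depend on $R$. In a box of side $2R+3$, let $Q$ be the inner square $|i|,|j|\le R$, with coordinates measured from the center. Call the box *marked* if

- $\tau$ increases with $i-|j|$ on $Q$;
- the blocks of the surrounding frame have larger $\tau$ than those of $Q$;
- $\tau$ increases along the two frame paths that run from $(R+1,0)$, around the right-hand corners, to $(-R,R+1)$ and $(-R,-R-1)$.

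These conditions are compatible, so a box is marked with probability at least $1/[(2R+3)^2]!$.

In a marked box, each block in the upper half of $Q$ lies on a directed path from $(-R,R)$ to $(R,0)$. This path continues along the frame to $(-R,R+1)$, whose $n$th slip precedes the $(n+1)$th slip of $(-R,R)$. The lower half is similar. As in Eq. (9), $x^n$ therefore varies by at most $C$ over $Q$, for every $n$.

Take a smooth function $\chi_0\ge0$ supported in $[-\frac12,\frac12]$, with $\chi_0(0)=1$, and put $\chi(i,j)=\chi_0(i/R)\chi_0(j/R)$. The second differences of $\chi$ have $\ell^1$ norm at most $C$, and $\|D\chi\|\le C$. On the support of $D\chi$, we have $\omega=1$ for $j<0$ and $\omega=-1$ for $j\ge0$. Telescoping in $j$ gives $\langle D\chi,\omega\rangle\ge cR$. Since $D$ is antisymmetric and commutes with $A$, Eq. (7) and summation by parts give
$$\langle A\chi,h^n\rangle=2b\,\varepsilon^{-1}\langle D\chi,Ay^n\rangle\ge cR-C\quad\text{for all }n\ge n_0.\tag{12}$$

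Average over the $M\ge L/\varepsilon^2$ slip indices that follow $n_0$, and denote this average by a bar. Lemma 2 gives $|x^n_p-x^n_q|\le CL$ for any two blocks, and $|x^n_q-T^n_q|\le C$. Hence there is a single number $\mu$ such that every $\overline{d_q}$ and every $\overline{I_q}$ equals $1+\varepsilon^2(\mu+O(1))$. Equation (8) then implies
$$\overline{h_q}\le\mu+C,\qquad \mu-\overline{H_q}\le J_q+C,\qquad J_q\equiv\overline{|H_e-H_q^n|}.\tag{13}$$

The function $A\chi$ has zero sum and bounded $\ell^1$ norm. So Eq. (12) forces $\overline h$ to vary by at least $cR-C$ over $Q$. By Eq. (13), each marked box contains a block with $\mu-\overline{h_q}\ge cR-C$.

Now $h=\Gamma H$, where $\Gamma=(1+\Lambda/\gamma)^{-1}$. This matrix is symmetric and has row sums 1, and its entries are nonnegative by the maximum principle. Applying it to Eq. (13) gives $\mu-\overline{h_q}\le(\Gamma J)_q+C$. Fix $R$ so large that $(\Gamma J)_q\ge1$ at the blocks just found.

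Disjoint boxes are marked independently. By Hoeffding's inequality, with probability at least $1-e^{-cL^2}$ there are at least $cL^2$ disjoint marked boxes. In that case
$$\sum_qJ_q=\sum_q(\Gamma J)_q\ge cL^2.\tag{14}$$

It remains to bound $J$ by earthquake sizes. Equation (4) and Lemma 3 give $\|Ay^n\|\le C\varepsilon L$. In Fourier variables, every second difference is bounded by a multiple of $A$. Hence $\|\nabla_1H^n\|+\|\nabla_2H^n\|\le CL$.

For a triggered slip, let $\Delta$ be the absolute difference between the values of $H$ at that slip and at its trigger. The last bound and $|H^n-H^{n-1}|\le C$ show that the sum of $\Delta^2$ over all triggered slips of a given index is at most $CL^2$. Within an earthquake of size $s$,
$$\sum|H_e-H|\le(s-1)\sum\Delta\le(s-1)^{3/2}\Big(\sum\Delta^2\Big)^{1/2}.$$
Sum this over the earthquakes that meet the window. They involve at most $M+2L^2\le CM$ slip indices. Equation (14) and the Cauchy-Schwarz inequality give
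$$cL^2M\le\Big(\sum(s-1)^3\Big)^{1/2}\,(CL^2M)^{1/2},$$
so that $\sum(s-1)^3\ge cL^2M$. These earthquakes occur by time $2(n_0+M)+1$, and at most $CL^2(n_0+M)$ slips have taken place by then. Letting $M\to\infty$ proves Theorem 2. ∎

In summary, arbitrarily weak geometric nonlinearity permanently changes the earthquake statistics of the periodic spring-block model. It produces multi-block events from typical quiet states, and system-wide events from an open set of them. In the latter case the relative correction to the period is of order $\varepsilon^2L$, and so grows with the size of the system. At second order both ingredients added by LMA are needed. If $y$ is frozen at zero, the quadratic terms of $F^x$ vanish. If the nonlinear terms are dropped, Lemma 1 makes $F^y$ decay exponentially, in agreement with their finding for the linear model.

The results have definite limits. They require $\varepsilon\le cL^{-6}$, so they do not cover $L\to\infty$ at fixed $\varepsilon$. The open set in Theorem 1 is a very small fraction of the quiet states. The constant in Theorem 2 is small, and that theorem does not determine the distribution of sizes. Whether the transverse stress also shifts the Gutenberg-Richter exponent seen with open or free boundaries remains open.
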